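\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[breaklinks=true]{hyperref}

\newcommand{\bk}{\Bbbk}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tangle}[1]{\langle #1 \rangle}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{utheorem}{Theorem}
\renewcommand{\theutheorem}{\Alph{utheorem}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Nil-Coxeter algebras for arbitrary generating sets]{Generalized
nil-Coxeter algebras for arbitrary generating sets of braided reflections}
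\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F55 (Primary), 20F36, 20C08 (Secondary)}
\keywords{Complex reflection group, braided reflection, generalized
nil-Coxeter algebra, Artin monoid, winding number}

\begin{abstract}
Khare classified the generalized nil-Coxeter algebras of finite rank over
discrete complex reflection groups, using one tabulated presentation for
each group. We remove the choice of presentation. Take any irreducible
discrete complex reflection group, any finite set of braided reflections
generating its braid group, and any nilpotency exponents, and impose all
homogeneous relations of the braid group. We show that the resulting
algebra has finite rank only if it is a usual nil-Coxeter algebra or one
of Khare's algebras $NC_A(n,d)$. The generating set is then unique up to
conjugation. Such a set exists precisely for the finite groups with the
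discriminant of a real group, and for six infinite groups.

Khare also asked for a type-free proof of his classification. Our proof
is type-free whenever the exponents are at least the orders of the
reflections; in particular, for all exponents if the reflections are
involutions.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

\noindent \textit{All algebras below are over a nonzero commutative unital
ring $\bk$.}\medskip

The nil-Coxeter algebra of a finite Coxeter group $W$ is obtained from the
Artin monoid by setting the square of each generator equal to zero. It is
free of rank $|W|$. Marin \cite[\S 3]{Mar} found that the analogous
construction has infinite rank for several non-real reflection groups.
Khare \cite[Theorem D]{Kh} then allowed arbitrary relations
$T_s^{d_s} = 0$ and treated all discrete complex reflection groups. Apart
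from the usual nil-Coxeter algebras, he found a single family of finite
rank: the algebras $NC_A(n,d)$, of type $A_n$ with exponents
$(2, \dots, 2, d)$. Bhattacharya and Khare \cite{BK} extended this to
quotients in which long braid words also vanish.

These classifications concern one presentation of each group, taken from
\cite{BMR,Mal,Po}, and their proofs go through the tables. But a complex
reflection group has no preferred generators, as is stressed in both
\cite{Kh} and \cite{BK}. So it remained possible that other generators, or
further relations, would produce new algebras of finite rank. Our main
result, Theorem \ref{ThmD}, shows that they do not.

Let $W$ be a discrete group generated by unitary reflections of a complex
affine space $E$. We call $W$ \textit{irreducible} if its linear part is.
For a mirror (reflecting hyperplane) $H$, the pointwise stabilizer $W_H$
is cyclic, say of order $e_H$. Let $E^\circ$ be the complement of the
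mirrors. The \textit{braid group} $B$ is the orbifold fundamental group of
$E^\circ/W$, so there is an exact sequence
\[
1 \to P \to B \to W \to 1, \qquad P = \pi_1(E^\circ).
\]
We write $\bar b$ for the image of $b \in B$ in $W$. A \textit{braided
reflection} is a positively oriented meridian $s \in B$ of the
discriminant, i.e., of the image of the mirrors in $E/W$. Its image
$\bar s$ is the rotation through $2\pi/e_s$ about a mirror $H_s$, where
$e_s := e_{H_s}$.

We also allow $W$ to be an abstract Coxeter group of finite rank. Then $B$
is its Artin group, with standard generating set $\Sigma$; the braided
reflections are the conjugates of the elements of $\Sigma$; and $e_s = 2$.
For finite real groups the two conventions agree \cite{Br}.

\begin{definition}\label{Dnc}
Let $S$ be a finite set of braided reflections. By a \textit{word} we mean
a word in $S$ without inverses.
\begin{enumerate}
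\item The monoid $M_S$ consists of all words, two of them being identified
if they have the same length and the same value in $B$.
\item Given integers $\bd = (d_s)_{s \in S}$ with all $d_s \geqslant 2$,
the \textit{generalized nil-Coxeter algebra} of $(S,\bd)$ is
\[
NC(S,\bd) := \bk M_S / (s^{d_s} : s \in S).
\]
We write $T_x$ for the image of $x \in M_S$, $\m$ for the ideal generated
by the $T_s$, and $\two$ for $(2,\dots,2)$.
\end{enumerate}
\end{definition}

An algebra defined by only some of the homogeneous relations of $B$, such
as those in a presentation, surjects onto $NC(S,\bd)$. Thus if $NC(S,\bd)$
has infinite rank, then so does the algebra of every homogeneous
presentation of $B$ on the generators $S$.

\subsection{Real reflection groups}

The freedom to choose $S$ matters even for real groups, where one could
for example use the generators of the dual braid monoid \cite{Be2}. Our
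first result recognizes the standard generators by finiteness alone.

\begin{utheorem}\label{ThmA}
Let $W$ be a finite Coxeter group, and $S$ any finite set of braided
reflections. Then $NC(S,\two)$ has finite rank if and only if
$g^{-1} S g \subset \Sigma$ for some $g \in B$.
\end{utheorem}

\subsection{Finite complex reflection groups}

For non-real groups, it suffices that $S$ generate $W$, and we obtain more
than infinite rank.

\begin{utheorem}\label{ThmB}
Let $W$ be a finite irreducible complex reflection group of rank at least
$2$ that is not real. Let $S$ be any finite set of braided reflections
whose images generate $W$. Then there is a nonempty word $x$ of length at
most $|W|$, such that $T_x$ is not nilpotent in $NC(S,\bd)$ whenever
$d_s \geqslant e_s$ for all $s \in S$.
\end{utheorem}

\subsection{Infinite complex reflection groups}

Here seven groups behave differently from the rest. They are the
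crystallographic groups whose linear part is primitive of rank at least
$2$ and contains a reflection of order greater than $2$. Table
\ref{Ttable} attaches to each of them a finite reflection group $W'$ of
rank one higher. Its last two columns are explained in Section
\ref{Sinfinite}.

\begin{table}[ht]
\begin{tabular}{c|c|c|c}
linear part of $W$ & $W'$ & $E/W$ & branching orders\\ \hline
$G_4$ & $G(3,3,3)$ & $\PP(1,1,2)$ & $3$\\
$G_5$ & $B_3$ & $\PP(1,2,3)$ & $3,3$\\
$G_8$ & $B_3$ & $\PP(1,2,3)$ & $4,2$\\
$G_{25}$ & $D_4$ & $\PP(1,2,2,3)$ & $3$\\
$G_{26}$ & $B_4$ & $\PP(1,2,3,4)$ & $3,2$\\
$G_{26}$ & $F_4$ & $\PP(1,3,4,6)$ & $3,2$\\
$G_{32}$ & $A_5$ & $\PP(2,3,4,5,6)$ & $3$
\end{tabular}\medskip
\caption{Seven crystallographic groups. If two orders are listed, the
first belongs to the long roots of $W'$.}\label{Ttable}
\end{table}

\begin{utheorem}\label{ThmC}
Let $W$ be an infinite irreducible discrete complex reflection group, and
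$S$ any finite set of braided reflections that generates $B$.
\begin{enumerate}
\item If $W$ is not in Table \ref{Ttable}, then $NC(S,\bd)$ has infinite
rank for all $\bd$.
\item If $W$ is in Table \ref{Ttable}, then $B$ is a central quotient of
the braid group $B'$ of $W'$. The set $S$ lifts uniquely to a set $S'$ of
braided reflections of $B'$. This set generates $B'$, and
$M_{S'} \cong M_S$.
\end{enumerate}
\end{utheorem}

\subsection{The classification}

Two finite reflection groups are \textit{isodiscriminantal} if their
discriminants are given by the same polynomial in suitable basic
invariants. Their braid groups are then isomorphic, by a map that matches
the braided reflections.

\begin{utheorem}\label{ThmD}
Let $W$ be an irreducible Coxeter group, or an irreducible discrete complex
reflection group, finite or infinite. Let $S$ be any finite set of braided
reflections that generates $B$, and let $d_s \geqslant 2$ for $s \in S$.
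The following are equivalent:
\begin{enumerate}
\item $NC(S,\bd)$ has finite rank over $\bk$.
\item $M_S$ is the Artin monoid of a finite irreducible Coxeter group, with
standard generating set $S$. Moreover, either $\bd = \two$, or the type is
$A_n$ and $\bd = (2,\dots,2,d)$ or $(d,2,\dots,2)$ for some $d>2$.
\item The ideal $\m$ is nilpotent.
\end{enumerate}
A set $S$ as in \textup{(2)} exists if and only if $W$ is finite and
isodiscriminantal to a real group, or $W$ is one of the last six groups in
Table \ref{Ttable}. It is unique up to conjugation in $B$.
\end{utheorem}

The finite groups that occur here are the real groups and the Shephard
groups; see \cite{OS}. The six infinite groups are not singled out in
\cite{Kh,BK}. Those papers use Malle's presentations \cite{Mal} of $W$ and
impose one more nilpotency relation, which is not part of Definition
\ref{Dnc}; see Remark \ref{Rextra}.

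\subsection{Further questions and organization of the paper}

A type-free proof of the classification is requested in
\cite[\S 1.4]{Kh}. When $d_s \geqslant e_s$ for all $s$, our proof of the
equivalences in Theorem \ref{ThmD} uses no classification of reflection
groups. This range contains the nil-analogues of all Hecke algebras, and it
contains every $\bd$ if the reflections are involutions. Two questions
remain.
\begin{enumerate}
\item When some $d_s < e_s$, we use the Shephard--Todd classification
through \cite[Theorem 2.2]{Be3}, and Popov's classification for the groups
in Table \ref{Ttable}. Can these inputs be avoided?
\item How do the algebras of infinite rank grow? In particular, for which
$(S,\bd)$ is the growth polynomial?
\end{enumerate}

Section \ref{Sback} explains our setting and records two lemmas. The four
theorems are then proved in order, one in each section.

\section{Background and motivation}\label{Sback}

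We first explain why relations are required to hold in $B$, and not merely
in $W$. Suppose $W$ is finite and generated by reflections of order $2$.
The lengths of two words with the same value in $W$ then have the same
parity. If all homogeneous relations of $W$ were imposed, every word that
is not of minimal length would equal one containing a square. We would get
an algebra of rank $|W|$ for every such group and every generating set.

The relations of $B$, on the other hand, are the ones that hold in Hecke
algebras. For finite $W$, the group $B$ always has a homogeneous
presentation on braided reflections \cite[Theorem 0.1]{Be1}. Also, the
winding number of the discriminant is a homomorphism $\ell : B \to \Z$ that
sends each braided reflection to $1$. So for finite $W$, the monoid $M_S$
is just the submonoid of $B$ generated by $S$. In all cases we write $\ell$
for the length on $M_S$.

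Let $Q(S,\bd)$ be the set of elements of $M_S$ that cannot be written as
$u s^{d_s} v$ with $u,v \in M_S$ and $s \in S$. Note that
$Q(S,\two) \subset Q(S,\bd)$.

\begin{lemma}\label{Lbasis}
The elements $T_x$, $x \in Q(S,\bd)$, form a $\bk$-basis of $NC(S,\bd)$.
The algebra has finite rank if and only if $\m$ is nilpotent.
\end{lemma}

\begin{proof}
The ideal $(s^{d_s} : s \in S)$ is spanned by $M_S \setminus Q(S,\bd)$.
The ideal $\m^k$ is spanned by the basis elements of length at least $k$,
and there are finitely many of each length.
\end{proof}

\begin{lemma}\label{Lgeod}
Let $\pi$ be a group homomorphism defined on $B$, such that each $\pi(s)$,
$s \in S$, has finite order $o_s \leqslant d_s$. Then $\pi$ maps
$Q(S,\bd)$ onto the group generated by $\pi(S)$.
\end{lemma}

\begin{proof}
Each element of this group is the image of a word. Let $x$ be a shortest
such word. If $x = u s^{d_s} v$ in $M_S$, then $u s^{d_s - o_s} v$ is a
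shorter word with the same image, which is impossible.
\end{proof}

\begin{remark}\label{Rextra}
If $W$ is infinite and generated by the image of $S$, then Lemma
\ref{Lgeod} gives infinite rank whenever $d_s \geqslant e_s$ for all $s$.
The same proof allows any homogeneous relations of $W$. It also allows
additional relations $T_y^{d} = 0$, where $y$ is a nonempty word whose
order in $W$ is at most $d$. This covers the extra relation of \cite{Kh}
when all exponents are at least the corresponding orders. We do not study
that relation for smaller exponents.
\end{remark}

\section{Proof of Theorem \ref{ThmA}: Recognizing the standard generators}

Let $W$ be a finite Coxeter group. We use the following facts from
\cite{BS,De}. The Artin monoid $B^+$ embeds in $B$. The order given by
$x \preceq y \Leftrightarrow x^{-1}y \in B^+$ makes $B$ a lattice, on which
$B$ acts by left multiplication; we write $\wedge$ for the meet. The join
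of distinct $\sigma, \tau \in \Sigma$ is the alternating product
$\sigma\tau\sigma\cdots$ with $m_{\sigma\tau}$ factors. Finally, every
element of $B$ becomes positive after multiplication by a suitable central
element.

The key point is a convexity property. It is closely related to Cumplido's
description \cite{Cu} of the minimal standardizer of a parabolic subgroup.
We give a direct proof.

\begin{lemma}\label{Lconvex}
If $r$ is a braided reflection and $x \in B$, then
$x \wedge rx \preceq r^2 x$.
\end{lemma}

\begin{proof}
Write $r = h \sigma h^{-1}$ with $\sigma \in \Sigma$. Multiplying on the
left by $h^{-1}$ and by a central element, we may assume that $r = \sigma$
and $x \in B^+$. We induct on $\ell(x)$, for all $\sigma$ at once.

If $x \wedge \sigma x = 1$, there is nothing to prove. Otherwise some
$\tau \in \Sigma$ satisfies $\tau \preceq x$ and $\tau \preceq \sigma x$.
If $\tau = \sigma$, put $\rho := \sigma$. If $\tau \neq \sigma$, put
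$\rho := \tau\sigma\tau\cdots$ with $m_{\sigma\tau}-1$ factors. In the
second case $\sigma\rho$ is the join of $\sigma$ and $\tau$, so
$\sigma\rho \preceq \sigma x$.

In both cases we have $x = \rho y$ with $y \in B^+$ and
$\ell(y) < \ell(x)$, and $\sigma\rho = \rho\sigma'$ for some
$\sigma' \in \Sigma$. By induction,
\[
x \wedge \sigma x = \rho \, (y \wedge \sigma' y) \preceq
\rho \, \sigma'^2 y = \sigma^2 x. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}]
If $g^{-1}Sg \subset \Sigma$, then $NC(S,\two)$ is the usual nil-Coxeter
algebra of a standard parabolic subgroup of $W$, so it has finite rank.

Conversely, suppose $Q := Q(S,\two)$ is finite, and let $g \in B$ be the
meet of its elements. We \textbf{claim} that $g \preceq x$ for all
$x \in M_S$. This is clear for $x \in Q$. Otherwise $x = u s^2 v$ with
$u,v \in M_S$ and $s \in S$. Put $r := usu^{-1}$ and $y := uv$. Then $y$
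and $ry = usv$ lie in $M_S$ and are shorter than $x = r^2 y$. By induction
on the length and Lemma \ref{Lconvex},
\[
g \preceq y \wedge ry \preceq x.
\]
This proves the claim.

Now let $s \in S$. Then $sg$ is the meet of the set $sQ \subset M_S$, so
$g \preceq sg$ by the claim. Thus $g^{-1}sg$ lies in $B^+$. It has length
$1$, so it lies in $\Sigma$.
\end{proof}

\section{Proof of Theorem \ref{ThmB}: Winding numbers and walls}

In this section $W$ is a finite irreducible reflection group, and the
images of the elements of $S$ generate $W$. For each mirror $H$, let
$\lambda_H : P \to \Z$ be the winding number around $H$, that is, the
winding number around $0$ of a linear form with kernel $H$. For $b \in B$,
$p \in P$ and any braided reflection $s$, we have (see \cite[\S 2]{BMR})
\begin{equation}\label{Ewind}
\lambda_{\bar b H}(b p b^{-1}) = \lambda_H(p), \qquad
\lambda_H(b s^{e_s} b^{-1}) =
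\begin{cases} 1 & \text{if } \bar b H_s = H,\\ 0 & \text{otherwise.}
\end{cases}
\end{equation}

A word is \textit{closed} if its value lies in $P$. A word
$x = s_1 \cdots s_k$ \textit{crosses} the mirror
$\bar s_1 \cdots \bar s_{i-1} H_{s_i}$ at its $i$th letter. Let $n_H(x)$
denote the number of letters at which $x$ crosses $H$. We first show that
nonnegative winding numbers are forced to count crossings.

\begin{prop}\label{Pcross}
Fix a mirror $H$, and suppose $\lambda_H(x) \geqslant 0$ for all closed
words $x$. Then $n_H(x) = e_H \lambda_H(x)$ for all closed words $x$.
\end{prop}

\begin{proof}
Write $\lambda := \lambda_H$ and $e := e_H$. For $b \in B$ define
\[
f(b) := \min \{ \lambda(bx) : x \in M_S, \ bx \in P \}.
\]
The set on the right is nonempty, because $M_S$ maps onto the finite group
$W$. It is bounded below: if $y \in M_S$ has $\bar y = \bar b$, then
$\lambda(bx) = \lambda(by^{-1}) + \lambda(yx) \geqslant \lambda(by^{-1})$.
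By construction,
\begin{equation}\label{Epot}
f(pb) = \lambda(p) + f(b), \qquad f(b) \leqslant f(bs)
\qquad (p \in P, \ s \in S).
\end{equation}
Choose a braided reflection $r$ with mirror $H$, and set
\[
F(b) := \sum_{j=0}^{e-1} f(r^j b).
\]
Since $\bar r H = H$, equations \eqref{Ewind} and \eqref{Epot} give
\begin{equation}\label{EF}
F(pb) = e \lambda(p) + F(b), \qquad F(rb) = F(b) + 1.
\end{equation}
We now compute $F(bs) - F(b)$ for $s \in S$.

First suppose $\bar b H_s \neq H$. For each $c = r^j b$ we also have
$\bar c H_s \neq H$, so
\[
f(c) \leqslant f(cs) \leqslant f(c s^{e_s})
= \lambda(c s^{e_s} c^{-1}) + f(c) = f(c).
\]
Hence $F(bs) = F(b)$.

Next suppose $\bar b H_s = H$. Then $bsb^{-1}$ and $r$ have the same image
in $W$, so $bsb^{-1} = pr$ with $p \in P$. By \eqref{Ewind},
\[
1 = \lambda((pr)^e)
= \sum_{j=0}^{e-1} \lambda(r^j p r^{-j}) + \lambda(r^e)
= e \lambda(p) + 1.
\]
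So $\lambda(p) = 0$, and \eqref{EF} gives $F(bs) = F(prb) = F(b) + 1$.

It follows that $F(x) - F(1) = n_H(x)$ for every word $x$. If $x$ is
closed, the left side equals $e\lambda(x)$ by \eqref{EF}.
\end{proof}

The next result says that such a system of walls exists only for real and
cyclic groups. For involutions it rests on the classical derivation of the
exchange condition \cite[Ch.~IV, \S 1]{Bou}. Similar wall arguments for
generators of higher order occur in work of Genevois \cite{Ge}.

\begin{prop}\label{Preal}
Suppose $e_H$ divides $n_H(x)$ for all mirrors $H$ and all closed words
$x$. Then $W$ is real or has rank $1$.
\end{prop}

\begin{proof}
Crossings depend only on the images of the letters in $W$, so we work with
words in $R := \{ \bar s : s \in S \}$. Distinct elements of $R$ have
distinct mirrors. We write $H_g$ for the mirror of a reflection $g$.
\smallskip

\noindent \textit{Step $1$: an element $s \in R$ of order at least $3$ is
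central in $W$.}
Let $t \in R \setminus \{ s \}$. A \textit{cycle} is a nonempty sequence
$g_1, \dots, g_k$ of nontrivial elements, lying alternately in
$\tangle{s} = W_{H_s}$ and $\tangle{t} = W_{H_t}$, whose product is $1$.
Cycles exist because $st$ has finite order. Take one with $k$ minimal. Then
$k > 2$, since $\tangle{s} \cap \tangle{t} = 1$. Also $k$ is even;
otherwise we could merge $g_k$ with $g_1$, dropping their product if it is
trivial, and get a shorter cycle. Write $k = 2m$, extend the indices
periodically, and put
\[
H_i := g_1 \cdots g_{i-1} H_{g_i}.
\]
When written as a power of $s$ or $t$, the element $g_i$ contributes
between $1$ and $e_{H_i}-1$ crossings, all of $H_i$. So by hypothesis, each
$H_i$ equals some $H_j$ with $j \not\equiv i \pmod k$.

Suppose $H_i = H_j$ with $0 < j-i \leqslant m$, and put
$u := g_{i+1} \cdots g_{j-1}$. Then $u H_{g_j} = H_{g_i}$. Hence
$j > i+1$, and for every nontrivial $g \in W_{H_{g_i}}$ the sequence
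\begin{equation}\label{Ecycle}
g, \ g_{i+1}, \dots, g_{j-1}, \ u^{-1} g^{-1} u, \
g_{j-1}^{-1}, \dots, g_{i+1}^{-1}
\end{equation}
is a cycle of length $2(j-i)$. By minimality, $j - i = m$. We conclude that
$H_i = H_{i+m}$ for all $i$, in every cycle of minimal length.

Rotate our cycle so that $g_1 \in \tangle{s}$, and form \eqref{Ecycle} with
$i = 1$ and $j = m+1$. This is a cycle of minimal length. Its second mirror
is $g H_t$, and its $(m+2)$th mirror is $u H_{g_m}$. These agree, so
$g H_t$ is the same for all nontrivial $g \in \tangle{s}$. Taking $g = s$
and $g = s^2$ gives $s H_t = H_t$, whence $sts^{-1} = t$. This completes
Step 1.

By Schur's lemma, a central reflection forces $W$ to have rank $1$. So from
now on we assume that $R$ consists of involutions.\smallskip

\noindent \textit{Step $2$: $(W,R)$ is a Coxeter system.}
By hypothesis, the parity of $n_H(x)$ depends only on the value $w \in W$
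of the word $x$. Denote it by $\nu_H(w) \in \Z/2$. For $r \in R$ we have
$\nu_{H_r}(rw) = \nu_{H_r}(w) + 1$. Moreover, if a word for $w$ crosses
$H_r$ at some letter, then deleting that letter gives a word for $rw$.

Suppose that $rw$ is not longer than $w$ with respect to $R$. If
$\nu_{H_r}(rw) = 1$, we would get a word for $w$ by deleting a letter from
a shortest word for $rw$, which is impossible. So $\nu_{H_r}(w) = 1$, and
from any word for $w$ we can delete a letter to get $rw$. This is the
exchange condition, and it implies that $(W,R)$ is a Coxeter system
\cite[Ch.~IV, \S 1.6]{Bou}.\smallskip

\noindent \textit{Step $3$: $W$ is real.}
The graph of a finite Coxeter system is a forest
\cite[Ch.~V, \S 4.8]{Bou}. Choose a unit root $\alpha_r$ for each
$r \in R$. Distinct commuting reflections in $R$ have orthogonal roots. So
by rescaling the roots one at a time along the forest, we can make all
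inner products $\tangle{\alpha_r, \alpha_{r'}}$ real. The real span $V_0$
of the $\alpha_r$ is then $W$-stable. The Hermitian form is real on $V_0$,
so $V_0 \cap i V_0 = 0$. By irreducibility, $V_0$ is a real form of the
reflection representation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmB}]
By Propositions \ref{Pcross} and \ref{Preal}, some closed word has a
negative winding number. Let $\mu$ be the minimum of
$\lambda_H(x)/\ell(x)$ over all mirrors $H$ and all closed words $x$ with
$0 < \ell(x) \leqslant |W|$. We \textbf{claim} that
\begin{equation}\label{Emean}
\lambda_H(y) \geqslant \mu \, \ell(y)
\qquad \text{for all mirrors $H$ and all closed words $y$.}
\end{equation}
Indeed, if $\ell(y) > |W|$, then by the pigeonhole principle $y = uzv$ with
$z$ closed and $0 < \ell(z) \leqslant |W|$. Now $uv$ is closed, and
$\lambda_H(y) = \lambda_{\bar u^{-1} H}(z) + \lambda_H(uv)$. The claim
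follows by induction on $\ell(y)$. In particular, $\mu < 0$.

Let $H$ and $x$ attain the minimum. Suppose $x^N = u s^{e_s} v$ in $M_S$
for some $N$. Then $uv$ is a closed word that is shorter than $x^N$. By
\eqref{Ewind},
\[
\lambda_H(uv) \leqslant \lambda_H(x^N) = \mu \, \ell(x^N)
< \mu \, \ell(uv),
\]
contradicting \eqref{Emean}. So all powers of $x$ lie in $Q(S,\bd)$
whenever $d_s \geqslant e_s$ for all $s$.
\end{proof}

\begin{remark}
Winding numbers factor through $P/[P,P]$. So Theorem \ref{ThmB} remains
true, with the same proof, if we impose all relations between words that
hold in $B/[P,P]$.
\end{remark}

\section{Proof of Theorem \ref{ThmC}: Infinite reflection groups}
\label{Sinfinite}

Let $W$ be infinite and irreducible, of rank $n$. We use two facts from
Popov's classification \cite[\S 2]{Po}. The linear part $K$ of $W$ is a
finite reflection group. Up to affine equivalence, there are exactly seven
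groups $W$ for which $n \geqslant 2$, the group $K$ is primitive, and there
is a reflection of order greater than $2$. In Popov's notation they are
$[K_4]$, $[K_5]$, $[K_8]$, $[K_{25}]$, $[K_{26}]_1$, $[K_{26}]_2$ and
$[K_{32}]$. An imprimitive irreducible reflection group is monomial in a
suitable orthonormal basis, so there are three cases.\medskip

\noindent \textit{Case $1$: all reflections have order $2$.}
By Lemma \ref{Lgeod}, $Q(S,\two)$ maps onto $W$, so it is infinite.
\medskip

\noindent \textit{Case $2$: $K$ is monomial, and some reflection has order
greater than $2$.}
This includes the case $n=1$. Suppose that $Q := Q(S,\two)$ is finite; we
will reach a contradiction.

Choose coordinates $x_1, \dots, x_n$ on $E$ in which $K$ is monomial. They
are permuted transitively. Call a mirror \textit{diagonal} if it has the
form $\{ x_i = \text{const} \}$, and use the same term for its reflections
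and braided reflections. All other reflections have order $2$. The diagonal
reflections generate a normal subgroup
$\Gamma = \Gamma_1 \times \dots \times \Gamma_n$ of $W$, where $\Gamma_i$
acts on $x_i$.

Each $\Gamma_i$ is a discrete group generated by rotations of $\C$, one of
which has order at least $3$. It is infinite, since otherwise the diagonal
mirrors would meet in a single point, fixed by $W$. So $\Gamma_i$ is one of
the triangle groups $(3,3,3)$, $(2,4,4)$, $(2,3,6)$, and $\C/\Gamma_i$ is
$\PP^1$ with three branch points. The group $W/\Gamma$ acts faithfully on
$E/\Gamma = (\PP^1)^n$, permuting the factors and their branch points.
Hence it is finite.\smallskip

\noindent \textit{Step $1$: the number $\delta(x)$ of diagonal letters in a
word $x$ depends only on its class in $M_S$.}
This is clear if $n=1$. Otherwise, let $D_1$ and $D_2$ be the reduced
divisors in $(\PP^1)^n$ that are the images of the diagonal and the
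non-diagonal mirrors. Both are $W$-invariant, so their multidegrees are
$(3, \dots, 3)$ and $(k, \dots, k)$ for some $k > 0$. Choose a rational
function $\varphi$ with divisor $kD_1 - 3D_2$. The form
$d\varphi/(2\pi i \varphi)$ is $W$-invariant, and its periods give a
homomorphism $\chi : B \to \C$. Its value is $k$ on diagonal braided
reflections and $-3/2$ on the others. Thus
\[
\chi(x) = k \, \delta(x) - \tfrac32 (\ell(x) - \delta(x)),
\]
so $\delta(x)$ is determined by $\chi(x)$ and $\ell(x)$.\smallskip

\noindent \textit{Step $2$: reduction to one coordinate.}
Let $E^\bullet \supset E^\circ$ be the complement of the diagonal mirrors,
and let $B^\bullet$ be the orbifold fundamental group of $E^\bullet/W$.
There is a surjection $\pi : B \to B^\bullet$, which sends non-diagonal
braided reflections to involutions. The preimage of $\Gamma$ in $B^\bullet$
is the normal subgroup
\[
\Phi = \pi_1(E^\bullet/\Gamma) = \Phi_1 \times \dots \times \Phi_n,
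\qquad \Phi_i \cong \tangle{a,b,c \mid abc = 1}.
\]
Here $a,b,c$ are positive loops around the three punctures. Each diagonal
braided reflection maps to a conjugate of $a$, $b$ or $c$ in some $\Phi_i$.

Let $S_0 \subset S$ be the set of non-diagonal letters, and let
$U := \tangle{\pi(S_0)}$. By Step 1 we have $Q(S_0,\two) \subset Q$. So $U$
is finite, by Lemma \ref{Lgeod}. Put
\[
Y := \{ u \, \pi(s) \, u^{-1} : u \in U, \ s \in S \setminus S_0 \}.
\]
Each element of $Y$ lies in one of the $\Phi_i$, and is the image of a word
with $\delta = 1$. Since $S$ generates $B$, we have
$B^\bullet = \tangle{Y} \, U$. Hence $\tangle{Y}$ has finite index in
$\Phi$, and so $Y \cap \Phi_1$ generates a subgroup of finite index in
$\Phi_1$. The abelianization of $\Phi_1$ is $\Z^2$, so $Y \cap \Phi_1$
meets at least two of the conjugacy classes of $a,b,c$. After relabelling
cyclically, there are $y, y' \in Y \cap \Phi_1$ that are conjugate in
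$\Phi_1$ to $a$ and $b$ respectively.\smallskip

\noindent \textit{Step $3$: the contradiction.}
For $N \geqslant 1$, choose a word with image $(yy')^N$ and $\delta = 2N$.
As long as it does not lie in $Q$, write it as
$us^2v = (usu^{-1})^2 \, uv$ and continue with $uv$. The squares of
non-diagonal letters are trivial in $B^\bullet$, and removing the square of
a diagonal letter lowers $\delta$ by $2$. So $(yy')^N$ is a product of at
most $N$ squares of images of diagonal braided reflections, followed by an
element of $\pi(Q) \cap \Phi$. Projecting to $\Phi_1$, we get
\begin{equation}\label{Eproj}
(yy')^N = r_1^2 \cdots r_J^2 \, q, \qquad J \leqslant N,
\end{equation}
where each $r_j$ is conjugate to $a$, $b$ or $c$, and $q$ lies in a finite
set independent of $N$.

Let $J_c$ be the number of the $r_j$ that are conjugate to $c$. Apply to
\eqref{Eproj} the homomorphism $\psi : \Phi_1 \to \Z$ with
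$\psi(a) = \psi(b) = 1$ and $\psi(c) = -2$. This gives
\[
2N = 2J - 6J_c + \psi(q) \leqslant 2N - 6J_c + \psi(q),
\]
so $J_c$ is bounded independently of $N$.

Finally, pass to the infinite dihedral quotient
$\tangle{a,b \mid a^2 = b^2 = 1}$ of $\Phi_1$. Each $r_j^2$ becomes
trivial, except for $J_c$ of them, which become $(ab)^{\pm 2}$. So the
images of the elements $(yy')^N$ lie in a finite set. But $y$ and $y'$ map
to non-conjugate involutions, whose product has infinite order. This
contradiction completes Case 2, and proves Theorem \ref{ThmC}(1).\medskip

\noindent \textit{Case $3$: the seven remaining groups.}
Fix a row of Table \ref{Ttable}. Let $W'$ act on its reflection
representation $V'$, and let $p_H$ be the order that the table assigns to a
mirror $H$ of $W'$. The space $X := \PP(V')/W'$ is the weighted projective
space shown in the table. Its weights are the degrees of $W'$, divided by
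their greatest common divisor $\gamma$. Let $D \subset X$ be the image of
the mirrors. We use the following special case of the work of Couwenberg,
Heckman and Looijenga.

\begin{theorem}[{\cite[\S 5]{CHL}}]\label{Tchl}
For each row of Table \ref{Ttable}, there is a crystallographic group $W$
of unitary transformations of a complex affine space $E$, and an
isomorphism $E/W \cong X$. The branch divisor of $E \to X$ is $D$, and the
branching order along the image of $H$ is $p_H$.
\end{theorem}

In the notation of \cite{CHL}, one takes the Dunkl system with
$\kappa_H = 1 - 2/p_H$. It satisfies the Schwarz condition in codimension
one. In each row $\sum_H \kappa_H = \dim V'$, which is the parabolic case
$\kappa_0 = 1$. The mirrors with $p_H = 2$ have $\kappa_H = 0$, and
omitting them leaves the arrangement $A_3$ or $D_4$. The flat structure is
$W'$-invariant, so it descends from the quotient by the Schwarz symmetry
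group to $X$.

We first compute the braid group of $W$. In each row, the weights remain
coprime when any one of them is omitted. So the weighted action of
$\C^\times$ on $V'/W'$ is free outside codimension $2$. Likewise, $W$ acts
freely on $E^\circ$ outside codimension $2$. Removing such subsets does not
change the fundamental group of a complex manifold. The homotopy sequence
of a principal $\C^\times$-bundle therefore gives
\[
B = B' / \tangle{z},
\]
where $z$ is the central element represented by a fibre. Braided
reflections of $B'$ map onto the meridians of $D$. In particular, $W$ is
generated by reflections.

Next we check that these are the seven groups in Popov's list. Each is
irreducible, because $X$ is not a product of projective varieties of
positive dimension. Over a flat of type $A_2$ with $p_H \geqslant 3$, the
isotropy group in $W$ contains $G_4$ or $G_8$. So $K$ has non-commuting
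reflections of order greater than $2$, and cannot be monomial. The last two
columns of the table show that the seven groups are pairwise inequivalent.
Hence they exhaust Case 3. Their ranks and their conjugacy classes of
reflections then determine the first column.

For an orbit $\mathcal{O}$ of mirrors of $W'$, let
$\ell_{\mathcal{O}} : B' \to \Z$ be the winding number around the
corresponding component of the discriminant. Then
$\ell_{\mathcal{O}}(z) = 2|\mathcal{O}|/\gamma$, which is at least $3$ in
every row. In particular $\ell(z) > 0$, so elements of $B'$ with the same
length and the same image in $B$ are equal. It follows that $S$ lifts
uniquely to a set $S'$ of braided reflections, and that $M_{S'} \cong M_S$.

It remains to show that $G := \tangle{S'}$ equals $B'$. Since $S$ generates
$B$, we have $G \tangle{z} = B'$, so $G$ is normal. If $S'$ contained no
braided reflection with mirror in $\mathcal{O}$, then
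$\ell_{\mathcal{O}}(B')$ would equal
$\ell_{\mathcal{O}}(z) \Z \neq \Z$, which is false. So $G$ meets every
conjugacy class of braided reflections, and hence $G = B'$. This proves
Theorem \ref{ThmC}(2). \qed

\section{Proof of Theorem \ref{ThmD}: The algebras of finite rank}

It remains to determine the exponents when the generators are standard.
The answer is due to Khare \cite{Kh}, and the words below correspond to the
modules in his proof. We include an argument that does not use the list of
finite Coxeter graphs.

\begin{prop}\label{Pexp}
Let $W$ be a finite irreducible Coxeter group. Suppose $Q(\Sigma,\bd)$ is
finite and $d_s \geqslant 3$ for some $s \in \Sigma$. Then $W$ has type
$A$, the node $s$ is an end node, and all other exponents equal $2$.
\end{prop}

\begin{proof}
We build a path $s = t_0, t_1, \dots$ in the Coxeter graph. Call a
neighbour of $t_k$ \textit{new} if it is not among $t_0, \dots, t_k$. If
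$t_k$ has exactly one new neighbour $u$, and if $m_{t_k u} = 3$ and
$d_u = 2$, put $t_{k+1} := u$ and continue. Otherwise stop.

If we stop because $t_k$ has no new neighbour, then the path is the whole
graph, and the conclusion holds. If not, at least one of the following
applies:
\begin{itemize}
\item[(a)] $t_k$ has two new neighbours $u, u'$; put $z := uu'$.
\item[(b)] $t_k$ has a new neighbour $u$ with $m_{t_k u} \geqslant 4$; put
$z := u$.
\item[(c)] $t_k$ has a new neighbour $u$ with $d_u \geqslant 3$; put
$z := u^2$.
\end{itemize}
Choose one, and let $x := s^2 \, t_1 \cdots t_k \, z \, t_k \cdots t_1$. We
show that $x^N \in Q(\Sigma,\bd)$ for all $N$, which is a contradiction.

Define the \textit{gap} between two successive occurrences of a letter $a$
in a word to be the number of intervening letters that do not commute with
$a$. Commutation moves preserve all gaps. In $x^N$ every gap is at least
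$2$, with two kinds of exceptions. The gap is $0$ inside each displayed
$s^2$, and inside $u^2$ in case (c). The gap is $1$ between the occurrences
of $t_k$ on either side of $z$ in case (b).

A braid move of length at least $3$ requires a factor $aba$, hence a gap
$1$. So we would be in case (b), with $a = t_k$ and $b = u$. But then the
move has length at least $4$, and also requires a factor $bab$, whereas no
gap of $u$ equals $1$. Thus only commutation moves ever apply to $x^N$.

A factor $a^2$ requires a gap $0$, which occurs only for letters with
$d_a \geqslant 3$. A factor $a^3$ requires two successive gaps $0$, which
never occur. So no word equal to $x^N$ contains a factor $a^{d_a}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmD}]
Assertions (1) and (3) are equivalent by Lemma \ref{Lbasis}. If (2) holds,
then $NC(S,\bd)$ is the usual nil-Coxeter algebra of a finite Coxeter
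group, or it is $NC_A(n,d)$, which has rank $n!(1+n(d-1))$ by
\cite[Theorem B]{Kh}. So (2) implies (1).

Now assume (1). Suppose first that $d_s \geqslant e_s$ for all $s$. Then
$W$ is finite by Lemma \ref{Lgeod}. By Theorem \ref{ThmB}, it is real or
has rank $1$. In rank $1$ we have $B = \Z$, and $S$ consists of the only
braided reflection, so (2) holds in type $A_1$. If $W$ is real, then
$Q(S,\two) \subset Q(S,\bd)$ is finite, so $g^{-1}Sg \subset \Sigma$ for
some $g$ by Theorem \ref{ThmA}. Equality holds because $S$ generates $B$.
Now (2) follows from Proposition \ref{Pexp}.

For general $\bd$, we replace $W$ by a finite irreducible group $W'$ whose
reflections all have order $2$. For Coxeter groups no replacement is
needed, as the previous paragraph applies. If $W$ is a finite complex
reflection group, then it is isodiscriminantal to such a group $W'$, by
\cite[Theorem 2.2]{Be3}. If $W$ is an infinite complex reflection group,
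then by Theorem \ref{ThmC} it occurs in Table \ref{Ttable}, and we take the
group $W'$ listed there. In both cases $S$ becomes a generating set of
braided reflections of the braid group of $W'$, and $M_S$ is unchanged. The
previous paragraph applies to $W'$, and gives (2).

This argument also shows that if $S$ satisfies (2), then $W'$ is real and
$S$ is conjugate to the image of its standard generating set. Conversely,
if $W'$ is real, then this image satisfies (2) with $\bd = \two$. Since
$G(3,3,3)$ is the only non-real group $W'$ in Table \ref{Ttable}, the last
two assertions of the theorem follow.
\end{proof}

We end with the consequence for Hecke algebras. The generic Hecke algebra
of \cite{BMR} is defined over a ring in which the constant terms of the
order relations are invertible. No choice of generators allows this
condition to be dropped for a non-real group of rank at least $2$.

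\begin{cor}
Let $W$ be a finite irreducible complex reflection group, and $S$ a finite
set of braided reflections that generates $B$. Let $A$ be the polynomial
ring over $\Z$ in variables $a_{s,j}$ with $0 \leqslant j < e_s$, where the
variables of conjugate generators are identified. Then
\[
A M_S \Big/ \Big( s^{e_s} - \sum_{j < e_s} a_{s,j} s^j \ : \ s \in S \Big)
\]
is a finitely generated $A$-module if and only if $W$ has rank $1$, or $W$
is real and $S$ is conjugate to $\Sigma$.
\end{cor}

\begin{proof}
Put $\mathbf{e} := (e_s)_{s \in S}$. By induction on length, the algebra is
spanned by $Q(S,\mathbf{e})$. Setting all $a_{s,j} = 0$ gives
$NC(S,\mathbf{e})$ over $\Z$. So the algebra is a finitely generated
$A$-module exactly when $Q(S,\mathbf{e})$ is finite. Now apply Theorems
\ref{ThmA} and \ref{ThmB}.
\end{proof}

\begin{thebibliography}{BMR}

\bibitem[Be1]{Be1}
David Bessis, {\em Zariski theorems and diagrams for braid groups},
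Inventiones mathematicae 145(3):487--507, 2001.

\bibitem[Be2]{Be2}
David Bessis, {\em The dual braid monoid}, Annales scientifiques de
l'\'Ecole Normale Sup\'erieure 36(5):647--683, 2003.

\bibitem[Be3]{Be3}
David Bessis, {\em Finite complex reflection arrangements are $K(\pi,1)$},
Annals of Mathematics 181(3):809--904, 2015.

\bibitem[BK]{BK}
Sutanay Bhattacharya and Apoorva Khare, {\em The lattice of nil-Hecke
algebras over real and complex reflection groups}, arXiv:2111.14800.

\bibitem[Bou]{Bou}
Nicolas Bourbaki, {\em Groupes et alg\`ebres de Lie, Chapitres 4, 5 et 6},
Hermann, Paris, 1968.

\bibitem[Br]{Br}
Egbert Brieskorn, {\em Die Fundamentalgruppe des Raumes der regul\"aren
Orbits einer endlichen komplexen Spiegelungsgruppe}, Inventiones
mathematicae 12:57--61, 1971.

\bibitem[BS]{BS}
Egbert Brieskorn and Kyoji Saito, {\em Artin-Gruppen und Coxeter-Gruppen},
Inventiones mathematicae 17:245--271, 1972.

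\bibitem[BMR]{BMR}
Michel Brou\'e, Gunter Malle, and Rapha\"el Rouquier, {\em Complex
reflection groups, braid groups, Hecke algebras}, Journal f\"ur die reine
und angewandte Mathematik 500:127--190, 1998.

\bibitem[CHL]{CHL}
Wim Couwenberg, Gert Heckman, and Eduard Looijenga, {\em Geometric
structures on the complement of a projective arrangement}, Publications
math\'ematiques de l'IH\'ES 101:69--161, 2005.

\bibitem[Cu]{Cu}
Mar\'ia Cumplido, {\em On the minimal positive standardizer of a parabolic
subgroup of an Artin--Tits group}, Journal of Algebraic Combinatorics
49:337--359, 2019.

\bibitem[De]{De}
Pierre Deligne, {\em Les immeubles des groupes de tresses
g\'en\'eralis\'es}, Inventiones mathematicae 17:273--302, 1972.

\bibitem[Ge]{Ge}
Anthony Genevois, {\em Rotation groups, mediangle graphs, and periagroups:
a unified point of view on Coxeter groups and graph products of groups},
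preprint, 2022.

\bibitem[Kh]{Kh}
Apoorva Khare, {\em Generalized nil-Coxeter algebras over discrete complex
reflection groups}, Transactions of the American Mathematical Society
370(4):2971--2999, 2018.

\bibitem[Mal]{Mal}
Gunter Malle, {\em Presentations for crystallographic complex reflection
groups}, Transformation Groups 1(3):259--277, 1996.

\bibitem[Mar]{Mar}
Ivan Marin, {\em The freeness conjecture for Hecke algebras of complex
reflection groups, and the case of the Hessian group $G_{26}$}, Journal of
Pure and Applied Algebra 218(4):704--720, 2014.

\bibitem[OS]{OS}
Peter Orlik and Louis Solomon, {\em Discriminants in the invariant theory
of reflection groups}, Nagoya Mathematical Journal 109:23--45, 1988.

\bibitem[Po]{Po}
Vladimir L.~Popov, {\em Discrete complex reflection groups},
Communications of the Mathematical Institute, vol.~15, Rijksuniversiteit
Utrecht, 1982; revised version, arXiv:2304.08941.

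\end{thebibliography}
\end{document}
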